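# Balanced separators with few components: a short proof by greedy slicing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Bevern, Feldmann, Sorge and Suchý showed that a balanced vertex separator of size at most $k$ that leaves exactly $c$ components can be found in time $h(c,k)\,n^{c+3}$. Their proof extends the treewidth reduction theorem of Marx, O'Sullivan and Razgon. We give a short direct proof whose only external tool is the Ford–Fulkerson algorithm. It also lowers $h$ from doubly exponential to $2^{O((k^2+c)\log(k+c))}$.

## 1. Introduction

Let $G=(V,E)$ have $n$ vertices and $m$ edges. A set $S$ is a *$c$-component balanced separator* if $G-S$ has exactly $c$ components and there is a partition $(A,S,B)$ of $V$ with no $A$–$B$ edge and $\bigl||A|-|B|\bigr|\le 1$.

**Theorem.** *Given $G$ and integers $c,k\ge0$, put $w=2k^2+c+2$. In deterministic time*
$$w^{O(w)}\,n^{c+1}(n+m)$$
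*one can find a $c$-component balanced separator of size at most $k$, or decide that none exists.*

Since $n+m\le n^2$, this implies the main theorem of van Bevern, Feldmann, Sorge and Suchý [1, Theorem 5], whose time bound is $h(c,k)\,n^{c+3}$.

### Previous work

The proof in [1] gives $h(c,k)=2^{2^{O(k^2)}c^5}$. That paper also shows that the problem is W[1]-hard for the parameter $(k,c)$, so the exponent of $n$ presumably has to depend on $c$. The proof has four stages:

1. It invokes treewidth reduction [2]. This covers all minimum separators by a nested sequence, handles larger separators by induction on their *excess* over the minimum, and bounds the treewidth of the resulting torsos using brambles.
2. It extends that theorem to "annotated torsos", which remember component sizes.
3. It computes a tree decomposition with the approximation algorithm of [3].
4. It runs a weighted dynamic program over the decomposition.

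I know of no simpler proof in the literature. The recent edge-cut version of treewidth reduction [4] still uses torsos and induction on the excess.

For *edge* bisection with no condition on components, the dependence on $k$ has fallen from $2^{O(k^3)}$ [5] to $2^{O(k\log k)}$ [6] and recently to $2^{O(k)}$ [7, 8]. Those algorithms solve a different problem and rest on unbreakable tree decompositions.

### What is new

We replace stages 1–3 by one greedy step, and stage 4 by a left-to-right scan. The step is to cut a region along disjoint $u$–$v$ separators of size at most $k$, in any order, until no further one fits between two consecutive cuts.

If the unknown solution separates $u$ from $v$, then it does not fit between two consecutive cuts either. So every remaining piece contains fewer solution vertices than the region did, and the recursion ends after $k$ levels. The cuts need not be minimum, and they need not cover other separators. We therefore need no excess, uncrossing, torsos or treewidth.

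Several ingredients are borrowed. Recursing between consecutive separators is an idea of [2], and flow augmentation [9] also uses it; both work with minimum cuts. Chains of disjoint minimal separators appear, for another purpose, in [10]. Guessing one vertex per component and restoring balance by deleting leaves come from [1]. The signatures in Section 4 are the standard ones for connectivity problems.

### Notation and the one tool

$N(D)$ is the set of vertices outside $D$ with a neighbour in $D$. The *boundary* $\partial P$ is the set of vertices in $P$ with a neighbour outside $P$. A *$u$–$v$ separator* of a graph $H$ is a subset of $V(H)\setminus\{u,v\}$ that meets every $u$–$v$ path.

Given $L\subseteq V(H)\setminus\{u,v\}$, a *cut test* finds a smallest $u$–$v$ separator contained in $L$, or reports that $L$ contains none of size at most $k$. It consists of at most $k+1$ linear-time Ford–Fulkerson augmentations [11], with vertex capacity $1$ on $L$ and $\infty$ elsewhere.

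## 2. Greedy slicing

**Lemma 1.** *Let $u\neq v$ be vertices of a connected graph $H$. With $O(|V(H)|)$ cut tests one can partition $V(H)$ into a sequence*
$$Z_0=\{u\},\ L_1,\ Z_1,\ L_2,\ \dots,\ L_r,\ Z_r=\{v\},$$
*in which the layers $L_i$ may be empty, such that:*

- *(a) every edge lies within some $Z_{i-1}\cup L_i\cup Z_i$;*
- *(b) $Z_1,\dots,Z_{r-1}$ are inclusion-minimal $u$–$v$ separators of size at most $k$;*
- *(c) no layer contains a $u$–$v$ separator of size at most $k$.*

*Proof.* Start with $r=1$, where (a) and (b) hold. Suppose that $L_i$ violates (c), and let $Z$ be a smallest separator contained in it. Then $Z$ is inclusion-minimal, and it is nonempty because $H$ is connected. Let $K$ be the component of $u$ in $H-Z$.

We claim that $Z_{i-1}\subseteq K$. This is clear for $i=1$, so let $i>1$ and $z\in Z_{i-1}$. By minimality, some $u$–$v$ path meets $Z_{i-1}$ only in $z$. By (a), until it reaches $z$ this path stays in the sets listed before $Z_{i-1}$. That part of the path avoids $Z$, so $z\in K$. Symmetrically, $Z_i$ lies in the component of $v$, and so misses $K$.

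Replace $L_i$ by the three sets
$$L_i\cap K,\quad Z,\quad L_i\setminus(K\cup Z).$$
No edge joins $K$ to a vertex outside $K\cup Z$, so (a) still holds, as does (b). Repeat until (c) holds. Each step removes at least one vertex from the layers and creates only two new layers to test. ∎

## 3. Choosing a solution to look for

If $n\le 2c+k$, try all $3^n$ partitions. So assume $n>2c+k$. Then there is no solution for $c=0$, so assume also $c\ge1$. Put
$$\alpha=\lfloor (n-k)/2\rfloor,\qquad \beta=\lceil (n-k)/2\rceil,$$
so that $\beta\ge\alpha\ge c$. Call a partition $(A,S,B)$ of $V$ *good* if it has no $A$–$B$ edge, $G-S$ has exactly $c$ components, $|A|\ge\alpha$ and $|B|\ge\beta$. This forces $|S|\le k$.

**It suffices to find a good partition.** Every solution gives a good partition once its sides are named so that $|A|\le|B|$. Conversely, take a good partition. While $|A|>\alpha\ge c$, some component of $G[A]$ has at least two vertices. Move a leaf of a spanning tree of that component to $S$; the partition stays good. Do the same for $B$ while $|B|>\beta$. After at most $k$ moves, $|A|=\alpha$ and $|B|=\beta$, so $S$ is a solution.

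We identify partitions with labellings $V\to\{\mathsf a,\mathsf s,\mathsf b\}$. For the analysis, suppose a good partition exists, and fix one, $\varphi=(A,S,B)$, with $|S|$ minimum.

Let $T$ consist of one vertex from each component of $G-S$. One of the first $k+1$ vertices of $G$ lies outside $S$, and we may choose $T$ to contain it. This leaves at most $(k+1)n^{c-1}$ candidates for $T$, and the algorithm tries them all.

For a connected set $D$ and distinct $u,v\in N(D)$, let $H(D,u,v)$ be $G[D\cup\{u,v\}]$ with the edge $uv$ removed if present. This graph is connected.

**Lemma 2.** *Let $D\subseteq V\setminus T$ be connected. If $\varphi$ is not constant on $D$, then $S\cap D$ is a $u$–$v$ separator of $H(D,u,v)$ for some distinct $u,v\in N(D)$.*

*Proof.* Some edge $xy$ inside $D$ has differently labelled ends. There is no $A$–$B$ edge, so we may assume that $x\in S$ and that $y$ lies in a component $C$ of $G-S$. Then $x$ also has a neighbour in another component $C'$ of $G-S$. Otherwise, moving $x$ to the side of $C$ would give a good partition with smaller $S$.

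Both $C$ and $C'$ meet $D\cup N(D)$. Both are connected and contain a vertex of $T$, which lies outside $D$. Hence both meet $N(D)$, say in $u$ and $v$. Every $u$–$v$ path in $H(D,u,v)$ meets $S$, necessarily inside $D$. ∎

## 4. The algorithm

### Lists and pruning

A *list on $P\subseteq V$* is a set of labellings $f\colon P\to\{\mathsf a,\mathsf s,\mathsf b\}$. Let $G_f$ be the subgraph induced by the vertices that $f$ labels $\mathsf a$ or $\mathsf b$. A component of $G_f$ is *closed* if it misses $\partial P$. The *signature* of $f$ records:

- the labels on $\partial P$, and which vertices of $\partial P$ share a component of $G_f$;
- the number of closed components, the number of labels $\mathsf s$, and the number of labels $\mathsf a$.

To *prune* a list, first delete every labelling that has an $\mathsf a$–$\mathsf b$ edge, more than $c$ closed components, or more than $k$ labels $\mathsf s$. Then keep one labelling of each signature. If $|\partial P|\le w$, the number of labellings left is at most
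$$3^w w^w(c+1)(k+1)(n+1)=w^{O(w)}n. \tag{1}$$

Call a list on $P$ *alive* if one of its members becomes good when completed by $\varphi$ on $V\setminus P$.

**Lemma 3.** *Pruning keeps a list alive.*

*Proof.* Let $g=\varphi|_{V\setminus P}$, and let $f$ be a member with $f\cup g$ good. Closed components of $G_f$ are components of $G_{f\cup g}$. So $f$ survives the first stage, and some $f'$ with the same signature is kept.

Every edge leaving $P$ starts in $\partial P$, where $f$ and $f'$ agree. Hence $f'\cup g$ has no $\mathsf a$–$\mathsf b$ edge. It uses each label as often as $f\cup g$ does. Finally, $G_f$ and $G_{f'}$ have equally many closed components, and their other components meet $\partial P$ in the same sets, so they attach to $G_g$ in the same way. Thus $G_{f'\cup g}$ also has $c$ components, and $f'\cup g$ is good. ∎

To *branch on* a set $Z\subseteq V\setminus P$, extend every member of the list to $P\cup Z$ in all $3^{|Z|}$ ways, and prune. One of these ways agrees with $\varphi$ on $Z$, so branching also keeps a list alive.

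### The recursion

The following procedure takes a list $\mathcal F$ on a set $P\supseteq T$, a component $D$ of $G-P$, and an integer $j\ge 0$. It returns a list on $P\cup D$.

**Extend$(\mathcal F,D,j)$**

1. Let $\mathcal M$ consist of all extensions of members of $\mathcal F$ to $P\cup D$ that are constant on $D$.
2. If $j>0$, do the following for each pair of distinct $u,v\in N(D)$:
   - Slice $H(D,u,v)$ by Lemma 1, and set $\mathcal F':=\mathcal F$.
   - For $i=1,\dots,r$:
     - if $i<r$, branch $\mathcal F'$ on $Z_i$;
     - for each component $D'$ of $G[L_i]$ in turn, set $\mathcal F':=\text{Extend}(\mathcal F',D',j-1)$.
   - Add the members of $\mathcal F'$ to $\mathcal M$.
3. Prune $\mathcal M$ and return it.

The recursive calls are legitimate: by (a), $N(D')\subseteq N(D)\cup Z_{i-1}\cup Z_i$, and these vertices are already labelled.

**Main algorithm.** For each candidate $T$, start with the list $\mathcal F$ of all $3^c$ labellings of $T$. For each component $D$ of $G-T$ in turn, set $\mathcal F:=\text{Extend}(\mathcal F,D,k)$. If the final list contains a good partition, turn it into a solution as in Section 3 and output it. If this never happens, report that there is no solution.

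### Correctness

Every output is a solution. For the converse, consider the run with the set $T$ chosen in Section 3.

**Lemma 4.** *If $\mathcal F$ is alive and $|S\cap D|\le j$, then $\mathrm{Extend}(\mathcal F,D,j)$ is alive.*

*Proof.* We use induction on $j$. By Lemma 3, it suffices to show that $\mathcal M$ becomes alive. If $\varphi$ is constant on $D$, this happens in step 1.

Otherwise take $u,v$ from Lemma 2. Then $S\cap D$ is a $u$–$v$ separator of size at most $k$ in the connected graph $H(D,u,v)$. It is nonempty, so $j>0$ and step 2 tries this pair. By (c), no layer contains all of $S\cap D$. Hence every recursive call for this pair has $|S\cap D'|\le j-1$. These calls keep $\mathcal F'$ alive by induction, and branching does too. ∎

The initial list is alive, and $|S|\le k$. So the final list is alive. Since it is a list on $V$, it contains a good partition.

### Running time

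Fix any candidate $T$.

*Boundaries are small.* Consider a call whose input is a list on $P$. Its output satisfies $\partial(P\cup D)\subseteq\partial P$. In particular, the calls made by the main algorithm have $\partial P\subseteq T$.

In round $i$ of step 2, the labelled set $P'$ consists of $P$, the sets listed before $L_i$, the set $Z_i$, and some components of $G[L_i]$. By (a),
$$\partial P'\subseteq\partial P\cup Z_{i-1}\cup Z_i .$$
Here $Z_0,Z_r\subseteq N(D)\subseteq\partial P$, and every other $Z_i$ has at most $k$ vertices. So each of the $k$ levels that execute step 2 adds at most $2k$ boundary vertices. Every boundary therefore has size at most $c+2k^2\le w$, and (1) applies throughout.

*There are few operations.* Since $N(D)\subseteq\partial P$, a call tries at most $w^2$ pairs. For each pair, the sets $D'$ are disjoint subsets of $D$. Hence the sizes $|D|$ of all calls at depth $d\le k$ sum to at most $w^{2d}n$. A call itself performs $O(w^2|D|)$ cut tests and prunings, so there are $w^{O(w)}n$ of these in total.

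*Each operation is cheap.* Before pruning, a list exceeds the bound (1) by a factor of at most $\max(3^k,w^2+3)$. Writing down one member and computing its signature by graph search takes time $w^{O(1)}(n+m)$. Duplicates are detected with a table indexed by signatures. So building and pruning a list takes time $w^{O(w)}n(n+m)$, which also covers a cut test.

One candidate $T$ thus costs $w^{O(w)}n^2(n+m)$. There are at most $(k+1)n^{c-1}$ candidates, which proves the Theorem. ∎

## 5. The edge version

A *$c$-component bisection* is a partition $(A,B)$ of $V$ with $\bigl||A|-|B|\bigr|\le1$ such that deleting the set $F$ of $A$–$B$ edges leaves exactly $c$ components. Through a gadget reduction, [1, Corollary 1] finds one with $|F|\le k$ in time $h(c,k)\,n^{c+9}$. Our algorithm applies directly.

**Corollary.** *A $c$-component bisection with at most $k$ cut edges can be found, if one exists, in time $w^{O(w)}n^{c+1}(n+m)$.*

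*Proof.* The case $c=0$ is trivial. Use only the labels $\mathsf a$ and $\mathsf b$, and call a labelling good if it is a solution. Let $G_f$ be $G[P]$ without its $\mathsf a$–$\mathsf b$ edges. The signature counts these edges instead of the labels $\mathsf s$. The first stage of pruning deletes labellings with more than $k$ such edges or more than $c$ closed components. Lemma 3 holds as before, since equal signatures give completions with equal side sizes, cut sizes and numbers of components.

Let $\varphi$ be any solution, with cut edges $F$, and let $S$ be the set of the at most $2k$ ends of these edges. Let $T$ consist of one vertex from each component of $G-F$, including the first vertex of $G$.

Suppose $\varphi$ is not constant on a connected set $D\subseteq V\setminus T$. Then $D$ meets two components of $G-F$. Both contain a vertex of $T$, so both meet $N(D)$, say in $u$ and $v$. Every $u$–$v$ path in $H(D,u,v)$ uses an edge of $F$, and that edge has an end in $D$. So $S\cap D$ is a $u$–$v$ separator of $H(D,u,v)$, which is the conclusion of Lemma 2.

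Lemma 4 and the time analysis now apply with $2k$ in place of $k$, both in the slicing and as the initial value of $j$. ∎

## References

1. R. van Bevern, A. E. Feldmann, M. Sorge, O. Suchý. On the parameterized complexity of computing balanced partitions in graphs. *Theory of Computing Systems* 57, 2015. arXiv:1312.7014.
2. D. Marx, B. O'Sullivan, I. Razgon. Finding small separators in linear time via treewidth reduction. *ACM Transactions on Algorithms* 9(4), 2013. arXiv:1110.4765.
3. H. L. Bodlaender, P. G. Drange, M. S. Dregi, F. V. Fomin, D. Lokshtanov, Mi. Pilipczuk. An $O(c^kn)$ 5-approximation algorithm for treewidth. *FOCS* 2013.
4. E. Galby, R. Sharma, B. van der Steenhoven. Tractability of hard digraph cut problems on Eulerian instances: treewidth reduction and reducing CMSO to unbreakable Eulerian instances. arXiv:2610.16869, 2026.
5. M. Cygan, D. Lokshtanov, Ma. Pilipczuk, Mi. Pilipczuk, S. Saurabh. Minimum Bisection is fixed-parameter tractable. *SIAM Journal on Computing*, 2019. arXiv:1311.2563.
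6. M. Cygan, P. Komosa, D. Lokshtanov, Ma. Pilipczuk, Mi. Pilipczuk, S. Saurabh, M. Wahlström. Randomized contractions meet lean decompositions. *ACM Transactions on Algorithms*, 2021.
7. A. Anand, E. Kipouridis, K. Węgrzycki. Counting over unbreakable decompositions: a single-exponential parameterized algorithm for Minimum Bisection. arXiv:2611.08202, 2026.
8. S. Kumabe. Single-exponential FPT algorithms for Minimum Bisection and Matching Cut via a new unbreakable decomposition. arXiv:2611.05982, 2026.
9. E. J. Kim, S. Kratsch, Ma. Pilipczuk, M. Wahlström. Flow-augmentation II: undirected graphs. *ACM Transactions on Algorithms*, 2024. arXiv:2007.09018.
10. F. V. Fomin, D. Lokshtanov, D. Marx, Ma. Pilipczuk, Mi. Pilipczuk, S. Saurabh. Subexponential parameterized algorithms for planar and apex-minor-free graphs via low treewidth pattern covering. *FOCS* 2016. arXiv:1604.05999.
11. L. R. Ford, D. R. Fulkerson. Maximal flow through a network. *Canadian Journal of Mathematics* 8, 1956.
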